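\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Two-folds and global instability]{Two-fold singularities, invariant tori and global instability in periodically perturbed Hamiltonian Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Filippov systems with Hamiltonian $H_0(I)+\e(P+|h|)(t,\theta,I)$, where $H_0$ is convex and the perturbation is periodic in time, in any number of degrees of freedom. For a generic switching function $h$, almost every action lies in one of two open regions. In the first, the unperturbed tori cross the switching manifold and KAM theory holds. In the second, they contain two-fold singularities. There, for every small $\e>0$, no invariant Lagrangian torus survives, and every path of actions is followed by a periodic solution in a time of order $\e^{-5/2}$. The conditions on $h$ are explicit and no condition is imposed on $P$. For mechanical systems with a discontinuous force of arbitrary size, the same mechanism gives solutions whose speed grows as a power of time. The results are applied to two piecewise Hamiltonian models.
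\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian which is the maximum of two smooth functions generates a discontinuous vector field, whose solutions are understood in the sense of Filippov \cite{F}. Such fields occur in mechanics, as soon as a force jumps, and in the calculus of variations, where they were studied by Ekeland \cite{E}. They belong to the refracting systems of Teixeira \cite{T} (see also \cite{Si}). The two smooth fields become tangent to the switching manifold at the same points, so two-fold singularities cannot be removed by a small change of the Hamiltonian.

Novaes, Seara, Teixeira and Zeli \cite{NSTZ} considered a planar period annulus bounded by a two-fold cycle. They found crossing and sliding periodic solutions which persist under periodic perturbations, and they proposed to study families of two-fold connections in higher dimensions. Beyond individual periodic solutions lies the main question of perturbation theory: do the invariant tori survive, and how far can solutions move if they do not? KAM theorems are available when the tori cross the discontinuity transversally \cite{KKY,NS,PR1}. Pnueli and Rom-Kedar \cite{PR2} analysed an isolated tangent torus of an impact system, and showed that its effect is confined to a band which shrinks with the perturbation. Granados, Hogan and Seara \cite{GHS} obtained energy transfer in coupled piecewise smooth systems from heteroclinic connections of the unperturbed system.

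The present paper answers this question, for a generic switching function and in every dimension, for the systems
\begin{equation}\label{H}
H_\e(t,\theta,I)=H_0(I)+\e\big(P(t,\theta,I)+|h(t,\theta,I)|\big),\qquad \e>0,
\end{equation}
with $H_0$ convex. Any perturbation $\max\{P^+,P^-\}$ has this form. The answer is decided by the two-fold singularities. Where the unperturbed tori contain none, most tori persist. Where they contain some, which is an open condition, all tori are destroyed and the actions can be made to follow any prescribed path.

An example is the system of $n\ge1$ rotators
\begin{equation}\label{rot}
H_\e=\frac{|I|^2}2+\e\,\Big|\cos2\pi t+\sum_{i=1}^n\cos2\pi\theta_i-n-\frac12\Big|.
\end{equation}
For small $\e>0$, it has no invariant Lagrangian torus in a given bounded region of actions, and any given path in $\R^n$ is followed in time $O(\e^{-5/2})$. For every $\e>0$, it has a solution whose speed grows like $t^{1/12}$.

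Smooth systems behave very differently. KAM tori fill most of the phase space, and for $n=1$ they prevent any drift. For $n\ge2$ Arnold diffusion takes place between them, under genericity assumptions which are hard to check on examples (see \cite{KZ,CX} and, for the analytic autonomous case, \cite{G}). For analytic perturbations of a convex $H_0$ it is exponentially slow \cite{N}. The perturbations of low regularity which are known to destroy all tori, such as those in \cite{He,W}, are built for that purpose.

Our method has two classical sources. The first is that action minimizers avoid a concave singularity of the action, as in the cantori of sawtooth maps \cite{CMM}; related arguments exclude caustics in billiards \cite{M82,Hu}. The second is Mather's construction of connecting orbits, in which the action is modified by closed forms supported away from the minimizers \cite{M93,B}. Our contribution is to apply these ideas to two-folds. We treat the Filippov selection $\sigma\in[-1,1]$ as a control, and show that near a two-fold a minimizer either stays on one side of the switching manifold or spends a time at least of order $\sqrt\e$ on the other side. Finitely many such binary choices locate the minimizer on the torus. This allows us to change the cohomology class by an amount of order $\e^{5/2}$ per unit of time. No hyperbolic invariant object or splitting of separatrices is needed.

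Section \ref{prel} contains the definitions and three preliminary lemmas. The main results, Theorems \ref{ta}--\ref{td}, are stated in Section \ref{MR}. In Section \ref{exam} they are applied to \eqref{rot} and to the model of \cite{NSTZ}. The proofs are given in Section \ref{proofs}, and Section \ref{conc} lists some questions which remain open.

\section{Basic concepts and preliminary results}\label{prel}

\subsection{Hamiltonian Filippov systems}

Let $\TT=\R/\Z$ and $n\ge1$. We assume that $H_0\in C^\infty(\R^n)$ and that $a^{-1}\mathrm{Id}\le D^2H_0\le a\,\mathrm{Id}$ for some $a\ge1$. Thus $\omega=\nabla H_0$ is a diffeomorphism of $\R^n$. The functions $P$ and $h$ belong to the Fr\'echet space $\CB$ of smooth functions of $(t,\theta,I)\in\TT^{1+n}\times\R^n$ which are bounded together with all their derivatives. The switching manifold is $\Sigma=\{h=0\}$. The letter $C$ denotes constants independent of $\e$.

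Put $H^\sigma=H_0+\e(P+\sigma h)$ for $\sigma\in[-1,1]$. A \emph{solution} of \eqref{H} is a locally Lipschitz curve such that, almost everywhere,
\begin{equation}\label{ham}
\dot\theta=\p_IH^{\sigma(t)},\qquad \dot I=-\p_\theta H^{\sigma(t)},
\end{equation}
for some measurable $\sigma(t)\in\Sign h(t,\theta(t),I(t))$, where $\Sign0=[-1,1]$. This is Filippov's convention whenever $0$ is a regular value of $h$. A locally uniform limit of solutions is a solution.

Let $\Omega=\p_t+\omega(I)\cdot\p_\theta$. Along \eqref{ham}, whatever the function $\sigma(t)$, the derivative of $h$ is the smooth function
\[
\dot h:=\Omega h+\e(\p_\theta h\cdot\p_IP-\p_Ih\cdot\p_\theta P).
\]
A solution is \emph{crossing} if $\dot h\ne0$ whenever $h=0$.

A point of the unperturbed torus $\CT_I=\TT^{1+n}\times\{I\}$ is a \emph{two-fold} if $h=\Omega h=0$ there. It is \emph{regular} if moreover $\Omega^2h\ne0$ and its \emph{normal} $\nu=\p_\theta h$ is not zero. For small $\e$, a regular two-fold continues to visible--invisible two-fold singularities of \eqref{H}. We consider the disjoint open sets
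\[
D_c=\{I:\CT_I\text{ has no two-fold}\},\qquad D_f=\{I:\CT_I\text{ has a regular two-fold}\}.
\]

A \emph{resonance} is a hypersurface $\CR_{k,r}=\{I:k\cdot\omega(I)=r\}$, with $k\in\Z^n$ primitive and $r$ rational. For $I\in\CR_{k,r}$, the hyperplanes $k\cdot\theta-rt=\mathrm{const}$ project to $n$-dimensional subtori of $\CT_I$ tangent to $\Omega$. We call them \emph{slices}. At a two-fold $dh=\nu\cdot(d\theta-\omega\,dt)$ on $\CT_I$. Hence, at a regular two-fold whose normal is not parallel to $k$, the restrictions of $h$ and $\Omega h$ to the slice have independent differentials. Such a two-fold persists in the same slice under small changes of $h$ and of $I\in\CR_{k,r}$.

An \emph{invariant Lagrangian torus} is a graph $I=\Gamma(t,\theta)=c+\p_\theta u(t,\theta)$, with $c\in\R^n$ and $u\in C^1(\TT^{1+n})$, such that
\begin{equation}\label{HJ}
\p_tu+H_\e(t,\theta,c+\p_\theta u)=\mathrm{const}.
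\end{equation}
Equivalently, $\Gamma$ is continuous and $I\,d\theta-H_\e\,dt$ is closed on its graph. This includes every Lipschitz graph which has Lagrangian time sections and is a union of solutions. Indeed, at almost every point of such a graph some field $H^\sigma$, $\sigma\in\Sign h$, is tangent to it, and $H_\e$ and $H^\sigma$ have the same differential along it.

\subsection{Preliminary results}

For small $\e>0$, define
\[
L(t,x,v,\sigma)=\max_{p}\big(p\cdot v-H^\sigma(t,x,p)\big).
\]
This function is smooth and jointly convex in $(v,\sigma)$. If $p$ is the maximizer, then
\[
v=\p_IH^\sigma,\qquad \p_vL=p,\qquad \p_xL=-\p_\theta H^\sigma,\qquad \p_\sigma L=-\e h(t,x,p).
\]
Moreover $|\p^2_{v}L|\le C$ and $|\p_x\p_vL|+|\p^2_xL|\le C\e$.

A \emph{$\beta$-trajectory} is a triple $(x,p,\sigma)$ with the following properties: $\sigma(t)\in[-1,1]$ is measurable, $(x,p)$ solves \eqref{ham} between consecutive integers, $x$ is continuous, and the jumps $[p]_j$ of $p$ at the integers $j$ have size at most $\beta$. No relation between $\sigma$ and $h$ is required. Throughout, $T_\e=\e^{-1/2}$.

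\begin{lemma}\label{l1}
Let $(x,p,\sigma)$ be an $\e$-trajectory on an interval $J$ of length $T_\e$. Let $c:J\to\R^n$ be constant between consecutive integers, with jumps at most $\e$. Assume that $\int_J(L-c\cdot\dot x)\,dt$ cannot be decreased by more than $\sqrt\e$ by replacing $x$ with another curve having the same endpoints in $\TT^n$. Then $|p-c|\le C\sqrt\e$ on $J$, with $C$ independent of $c$.
\end{lemma}

\begin{proof}
We have
\[
C^{-1}|v-\omega(c)|^2-C\e\le L-c\cdot v+H_0(c)\le C|v-\omega(c)|^2+C\e .
\]
Both $c$ and $p$ have variation at most $C\sqrt\e$ on $J$. The endpoints of $x$ can be joined by a straight line whose velocity is within $C/T_\e$ of a value of $\omega(c)$. Comparison with this line gives $\int_J|\dot x-\omega(c)|^2\le C\e T_\e$. Since $\dot x=\omega(p)+O(\e)$, we get $|p-c|\le C\sqrt\e$ at some time, and hence on all of $J$.
\end{proof}

The next lemma is the main estimate. It says that an almost tangent passage wastes a definite amount of action.

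\begin{lemma}\label{l2}
Given a compact set $K\subset\R^n$ and $\lambda>0$, there are $\kappa_1,\kappa_2>0$ such that the following holds for small $\e>0$, with $\delta=\kappa_1\sqrt\e$. Let $(x,p,\sigma)$ be a $\beta$-trajectory on $J=[t_0-T_\e,t_0+T_\e]$, with $\beta\le\e^2$ and $p\in K$. Suppose that at time $t_0$
\begin{equation}\label{graze}
|h|\le\delta^2,\qquad|\dot h|\le\delta,\qquad|\p_\theta h|\ge\lambda .
\end{equation}
Then there are a Lipschitz function $y$ vanishing at the ends of $J$, with $|y|\le\e$, and a control $\sigma'$ equal to $\sigma$ outside $[t_0,t_0+\delta]$, such that
\[
\int_J\big(L(t,x+y,\dot x+\dot y,\sigma')-L(t,x,\dot x,\sigma)\big)dt\le-\kappa_2\e^{5/2}+C\beta .
\]
\end{lemma}

\begin{proof}
Below, $h$ and its derivatives are evaluated at $(t,x(t),p(t))$. For any $y$ and $\sigma'$, expand $L(t,\cdot,\cdot,\sigma')$ at the point $(x,v')$, where $v'=\dot x+\e(\sigma'-\sigma)\p_Ih$. At this point the maximizer is again $p$. Therefore
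\begin{equation}\label{taylor}
\begin{aligned}
L(t,x+y,\dot x+\dot y,\sigma')-L(t,x,\dot x,\sigma)\le{}&p\cdot\dot y+\dot p\cdot y-\e(\sigma'-\sigma)(h+\p_\theta h\cdot y)\\
&+C|\dot y-\e(\sigma'-\sigma)\p_Ih|^2+C\e|y|^2 .
\end{aligned}
\end{equation}

On $F=[t_0,t_0+\delta]$ we have $|h|\le C\delta^2$, and $\p_\theta h$ varies by at most $C\delta$. Choose $\tau=\pm1$ with $\int_F|\tau-\sigma|\ge\delta$, and set $\sigma'=\tau$ on $F$. Let $e$ be the unit vector in the direction of $\tau\p_\theta h(t_0)$, and put
\[
y=b\Big(1-\frac{|t-t_0|}{T_\e}\Big)e+y_1,\qquad b=\kappa_3\sqrt\e\,\delta .
\]
Here $y_1$ vanishes at the ends of $J$ and $\dot y_1-\e(\sigma'-\sigma)\p_Ih$ is constant. This constant is $O(\e\delta/T_\e)$, and $|y_1|\le C\e\delta$.

Now integrate \eqref{taylor}. The first two terms give $-\sum_j[p]_j\cdot y(j)\le C\beta$. On $F$,
\[
\tau(h+\p_\theta h\cdot y)\ge\lambda b/2-C\delta^2-C\e\delta\ge\lambda b/4,
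\]
provided that $\kappa_1$ is small compared with $\lambda\kappa_3$ and $\e$ is small. So the third term gives at most $-\lambda\kappa_3\e^{3/2}\delta^2/4$. The last two terms give at most
\[
Cb^2(T_\e^{-1}+\e T_\e)=2C\kappa_3^2\e^{3/2}\delta^2.
\]
It suffices to fix first $\kappa_3$ and then $\kappa_1$ small enough.
\end{proof}

\begin{lemma}\label{l3}
Let $N$ be a neighborhood of a regular two-fold $(t_*,\theta_*,I_*)$. If $|\e|$ is small enough, every continuous graph $I=\Gamma(t,\theta)$ with $\sup|\Gamma-I_*|$ small enough contains a point of $N$ where $h=\dot h=0$.
\end{lemma}

\begin{proof}
Consider the points $(t_*+s,\theta_*+s\omega(I_*)+v\nu)$ with $|s|\le r$ and $|v|\le r^{3/2}$. On $\CT_{I_*}$ we have $h=v|\nu|^2+O(r^2)$ and $\Omega h=s\,\Omega^2h(t_*,\theta_*,I_*)+O(r^{3/2})$. For small $r$, the function $h$ has opposite signs on one pair of opposite sides of this rectangle, and $\Omega h$ on the other pair. The same is then true of $h$ and $\dot h$ on the graph, and the Poincar\'e--Miranda theorem applies.
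\end{proof}

\section{Statement of the main results}\label{MR}

\subsection{Persistence and destruction of invariant tori}

\begin{mtheorem}\label{ta}
Let $K\subset\R^n$ be compact.
\begin{itemize}
\item[\bf(a)] If $K\subset D_c$, quasi-periodic invariant Lagrangian tori fill $\TT^{1+n}\times K$ up to a set whose measure tends to $0$ as $\e\to0$.
\item[\bf(b)] If $K\subset D_f$ and $\e>0$ is small enough, no invariant Lagrangian torus meets $\TT^{1+n}\times K$.
\item[\bf(c)] If $K\subset D_f$, there is $\e_0>0$ such that, for $0<|\e|<\e_0$, no $\e_0$-Lipschitz graph $I=\Gamma(t,\theta)$ meeting $\TT^{1+n}\times K$ is a union of solutions.
\end{itemize}
\end{mtheorem}

Statement (a) reduces to the classical KAM theorem, in the spirit of \cite{KKY,PR1}, and is included to complete the alternative. Statement (b) assumes nothing about the frequency of the torus or the dynamics on it. Statement (c) shows that KAM tori also disappear for the opposite sign of $\e$.

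\subsection{Global instability}

For an open set $U\subset\R^n$ we consider the following hypotheses.
\begin{itemize}
\item[$(h_1)$] Each torus $\CT_I$, $I\in U$, has $n$ regular two-folds with linearly independent normals.
\item[$(h_2)$] If $n\ge2$, then for each resonance $\CR_{k,r}$ there is a dense set of $I\in\CR_{k,r}\cap U$ for which such $n$ two-folds can be found in a single slice, with no normal parallel to $k$.
\end{itemize}
They do not involve $P$. For $n=1$ they only say that $U\subset D_f$.

\begin{mtheorem}\label{tb}
Assume that $U$ satisfies $(h_1)$.
\begin{itemize}
\item[\bf(a)] For each compact $K\subset U$ there is a finite union $\CR$ of resonances, empty if $n=1$, with the following property. For each compact $K'\subset K\setminus\CR$ there are $C,\kappa,\e_0>0$ such that, for $0<\e<\e_0$ and every Lipschitz curve $c:\R\to K'$ with $|\dot c|\le\kappa\e^{5/2}$, some solution satisfies
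\[
|I(t)-c(t)|\le C\sqrt\e\qquad\text{for all }t\in\R .
\]
\item[\bf(b)] Assume also $(h_2)$. For every continuous path $\gamma:[0,1]\to U$ and every $\rho>0$ there are $C,\e_0>0$ such that, for $0<\e<\e_0$ and every $T\ge C\e^{-5/2}$, some periodic solution satisfies
\[
|I(t)-\gamma(t/T)|<\rho\qquad\text{for }0\le t\le T .
\]
\end{itemize}
If $0$ is a regular value of $h|_{\CT_I}$ for all $I\in U$, these solutions can be taken to be crossing.
\end{mtheorem}

The next theorem shows that Theorems \ref{ta} and \ref{tb} describe the generic situation.

\begin{mtheorem}\label{tc}
For $h$ in a residual subset of $\CB$, the open set $D_c\cup D_f$ has full Lebesgue measure, and $U=D_f$ satisfies $(h_1)$ and $(h_2)$.
\end{mtheorem}

\subsection{Unbounded solutions}

If $n=1$ and $V$ is smooth on $\TT^2$, every solution of $\ddot\theta=-\p_\theta V(t,\theta)$ has bounded velocity \cite{L,Y}. Unbounded solutions are known for Duffing equations with coefficients discontinuous in time \cite{LY}. Our last result, in which $\e$ need not be small, produces them from two-folds.

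\begin{mtheorem}\label{td}
Let $P,h\in C^\infty(\TT^{1+n})$, with $0$ a regular value of $h$. Assume that, in $\R^{1+n}$, one of the sets $\{h>0\}$, $\{h<0\}$ has a bounded connected component. Let $\e>0$, and let $e\in\R^n$ be a unit vector with rationally independent components. Then there are $R_0,\kappa,C>0$ and a crossing solution of $\ddot\theta=-\e\,\p_\theta(P+|h|)$ such that
\[
\big|\dot\theta(t)-(R_0^{12}+\kappa|t|)^{1/12}e\big|\le C\qquad\text{for all }t\in\R .
\]
\end{mtheorem}

\section{Two piecewise Hamiltonian models}\label{exam}

The hypotheses can often be read off from the shape of $\Sigma$. By an \emph{ovaloid} we mean the boundary of a smooth compact convex body in $\R^{1+n}$ with positive curvature.

\begin{proposition}\label{oval}
Suppose that, for each $I\in U$, the function $h(\cdot,\cdot,I)$ vanishes with nonzero differential on an ovaloid. Then $U$ satisfies $(h_1)$ and $(h_2)$.
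\end{proposition}

\begin{proof}
The map $(t,\theta)\mapsto\theta-t\omega(I)$ sends the body onto a smooth strictly convex body $Q\subset\R^n$. Over each point of $\p Q$ lies a regular two-fold whose normal is normal to $\p Q$. This gives $(h_1)$.

Let $n\ge2$ and $I\in\CR_{k,r}$. The two-folds over $\p Q\cap\{k\cdot x=b\}$ lie in one slice. Take $b$ slightly below $\max_Qk\cdot x$. The outer normals at these points have a positive component along $k$. Their components in $k^\perp$ are nonzero and take all directions, so some positive combination of the normals is a positive multiple of $k$. Hence they span $\R^n$, which gives $(h_2)$.
\end{proof}

\subsection{Coupled rotators}

In \eqref{rot}, all the cosines are at least $1/2$ on $\{h\ge0\}$. So the Hessian of $h$ is negative definite there, and $\Sigma$ lifts to a union of ovaloids. Theorems \ref{ta}(b) and \ref{tb} apply with $U=D_f=\R^n$, and Theorem \ref{td} applies too. This proves the claims made in the Introduction, with crossing solutions. They remain true if any smooth potential $\e P(t,\theta)$ is added.

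\subsection{Annuli bounded by two-fold cycles}

The model of \cite{NSTZ} has Hamiltonian $E(x,y)=|y|-x^3/3+\alpha x$, with $\alpha>0$. It has a period annulus around $(-\sqrt\alpha,0)$, bounded by a two-fold cycle. We couple $n$ copies of it:
\begin{equation}\label{model}
\sum_{i=1}^nE(x_i,y_i)-2\e\max\{g,0\},\qquad g=\cos2\pi t+\sum_{i=1}^n\frac{y_i}{\sqrt{(x_i+\sqrt\alpha)^2+y_i^2}}-b .
\end{equation}

\begin{proposition}
Fix a continuous path of $n$-tuples of periodic orbits of the annulus, and a precision $\rho>0$. If $b<n+1$ is close enough to $n+1$, then for all small $\e>0$ system \eqref{model} has a periodic solution which follows the path within $\rho$ in time $O(\e^{-5/2})$.
\end{proposition}

In particular, already for $n=1$, a solution can travel from near the center to near the two-fold cycle and back.

\begin{proof}
The orbit through $(x,0)$, $|x|<\sqrt\alpha$, has period $3x+\sqrt{12\alpha-3x^2}$ (see \cite[Section 4]{NSTZ}). This increases with the energy. So in action--angle variables, which are smooth off $y=0$, we have $E=E_*(I)$ with $E_*''<0$.

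For $b>n+1/2$, all $y_i$ are positive on $\{g\ge0\}$. Hence we can change $g$, away from this set, into a smooth function $h$ of the action--angle variables without changing $\max\{g,0\}$. After reversing time, \eqref{model} takes the form \eqref{H} with $H_0=-\sum E_*(I_i)$ and $P=h$. We restrict to a box of actions containing the path in its interior, and extend the data to $\R^n$.

On each torus, $g$ has a unique global maximum point, which is nondegenerate, with value $n+1-b$. For $b$ close to $n+1$ its zero set is therefore an ovaloid, for all actions in the box. Now apply Proposition \ref{oval} and Theorem \ref{tb}(b) to the reversed path.
\end{proof}

\section{Proofs of Theorems \ref{ta}, \ref{tb}, \ref{tc} and \ref{td}}\label{proofs}

\subsection{Proof of Theorem \ref{ta}}

{\bf (a)} We use the KAM theorem for maps in the following form \cite{Sh}. Let $F_\e$ be a smooth family of exact symplectic maps defined near $\TT^n\times K_1$, with $K_1$ compact, $F_0(\theta,I)=(\theta+\omega(I),I)$ and $\det D\omega\ne0$. Then $F_\e$ has smooth quasi-periodic invariant Lagrangian graphs, which are $o(1)$-close in $C^1$ to constant graphs and fill $\TT^n\times K_1$ up to measure $o(1)$, as $\e\to0$.

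Let $K_1\subset D_c$ be a compact neighborhood of $K$. Choose a smooth $b_0:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. Let $b_1(t)$ equal $b_0(t)$ for $t\le0$, $1$ on $[0,1]$, and $b_0(t-1)$ for $t\ge1$. Denote by $\phi_i^{s,t}$ the flow from time $s$ to time $t$ of $H_0+\e b_i(t)(P+|h|)$, and by $f$ the time-one map of \eqref{H}.

Near $K_1$ and for small $|\e|$, all crossings of $\Sigma$ are transversal. So these flows are well defined, piecewise smooth, and $O(\e)$-close to the unperturbed flow in the Lipschitz norm. They are exact symplectic because the Hamiltonians are continuous.

Put $A=\phi_0^{-1,0}$ and $B=\phi_0^{0,1}$. Then $BA=\phi_0^{-1,1}$ and $BfA=\phi_1^{-1,2}$. These two maps are smooth in the initial point and in $\e$, since the discontinuity is switched off near the initial and final times. Hence
\[
F_\e=A^{-1}fA=(BA)^{-1}(BfA)
\]
satisfies the assumptions of the KAM theorem. Transport its invariant graphs by $A$ and then by the flow of \eqref{H}. We obtain Lipschitz graphs over $\TT^{1+n}$, with Lagrangian time sections, made of quasi-periodic solutions. All the maps involved preserve volume, and (a) follows.

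\smallskip
{\bf (b)} Let $\Gamma=c+\p_\theta u$ satisfy \eqref{HJ} with constant $\alpha$. Since $H^\sigma\le H_\e$, every curve $x$ and every control $\sigma$ satisfy
\[
L(t,x,\dot x,\sigma)\ge\Gamma\cdot\dot x-H^\sigma(t,x,\Gamma)\ge c\cdot\dot x+\frac d{dt}u(t,x(t))-\alpha .
\]
Equality holds when $\dot x=\p_IH^\sigma(t,x,\Gamma)$ with $\sigma\in\Sign h(t,x,\Gamma)$. This differential inclusion is bounded and upper semicontinuous, with compact convex values. It therefore has a global solution through every point, with a measurable $\sigma$ \cite{F}.

Such a pair $(x,\sigma)$ minimizes $\int(L-c\cdot\dot x)$ on every compact interval, among all pairs with the same endpoints in $\TT^n$. By the Euler--Lagrange equation it is a $0$-trajectory with $p=\Gamma(t,x(t))$. Lemma \ref{l1} then gives $|\Gamma-c|\le C\sqrt\e$ everywhere.

Suppose that the torus meets $\TT^{1+n}\times K$. By Lemma \ref{l3} and the compactness of $K$, it contains a point where $h=\dot h=0$ and $|\p_\theta h|\ge\lambda$, with $\lambda>0$ independent of $\e$. Lemma \ref{l2}, with $\beta=0$, shows that the pair through this point is not minimizing. This is a contradiction.

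\smallskip
{\bf (c)} Suppose that such a graph exists. By Lemma \ref{l3} and compactness, it contains a point $(t_0,z_0)$, close to a regular two-fold, where $h=\dot h=0$ and $|\p_\theta h|\ge\lambda$. Let $\tau$ be the sign of $\Omega^2h$ there. Near this point $\tau\dot h$ increases strictly along all solutions. So a solution $z(t)$ in the graph with $z(t_0)=z_0$ has $\tau h>0$ just after $t_0$.

Let $e$ be the unit vector in the direction of $\tau\p_\theta h$, and let $s>0$ be small. Take a solution $z'(t)$ in the graph whose angle at time $t_0$ differs from that of $z_0$ by $-s^2e$. If $\e_0$ is small, it has $\tau h\le-\lambda s^2/2$ and $|\dot h|\le Cs^2$ at time $t_0$. Hence $\tau h<0$ along $z'$ on $[t_0,t_0+\kappa s]$, with $\kappa>0$ independent of $s$. At the end of this interval,
\[
z-z'=2\e\tau\kappa s\,(\p_Ih,-\p_\theta h)(t_0,z_0)+O(s^2).
\]
Letting $s\to0$ in the Lipschitz condition gives $|\p_\theta h|\le\e_0|\p_Ih|$. This is false for small $\e_0$. \qed

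\subsection{Proof of Theorem \ref{tb}}

The proof has three parts. We first use the two-folds to construct functions which we call gates. We then insert the gates in a variational problem, and finally deduce the theorem.

\subsubsection{Gates}

Fix $I_0$ and write $\omega_0=\omega(I_0)$. A \emph{window} is a triple $(\tau,J,X)$, where $\tau=\pm1$, $J$ is a compact interval of length less than $1$, and $X\subset\TT^n$ is compact. We require that, along each line $(t,x+t\omega_0,I_0)$ with $x\in X$, we have $\p_\theta h\ne0$ on $J$ and $\tau h>0$ at the ends of $J$. The \emph{height} of the window is
\[
s(x)=\min_{t\in J}\tau h(t,x+t\omega_0,I_0),\qquad x\in X.
\]

Given windows $(\tau_m,J_m,X_m)$, $1\le m\le M$, and $\zeta>0$, call $(x,\ell)\in\TT^n\times[0,1]^M$ \emph{compatible} if, for every $m$ such that $x\in X_m$,
\[
\ell_m\in\{0,1\},\qquad \ell_m=0\ \text{ if }s_m(x)>\zeta,\qquad \ell_m=1\ \text{ if }s_m(x)<-\zeta .
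\]
One should think of the label $\ell_m$ as recording whether the orbit of $x$ crosses $\Sigma$ in the $m$-th window.

A \emph{gate} at $I_0$ for a subspace $E\subset\R^n$ consists of finitely many windows, a number $\zeta>0$, and a smooth map $\Phi:\TT^n\times\R^M\to\R^n$ such that
\begin{itemize}
\item[(G1)] $\p_{\ell_m}\Phi(x,\ell)=0$ whenever $x\notin X_m$;
\item[(G2)] $\p_x(e\cdot\Phi)(x,\ell)=e$ for every $e\in E$ and every compatible $(x,\ell)$.
\end{itemize}

\begin{lemma}\label{gates}
Assume $(h_1)$ and let $K\subset U$ be compact.
\begin{itemize}
\item[(i)] There is a finite union $\CR$ of resonances, empty if $n=1$, such that each $I_0\in K\setminus\CR$ has a gate for $\R^n$.
\item[(ii)] If $n\ge2$ and $(h_2)$ holds, a dense set of points of each $\CR_{k,r}\cap U$ has a gate for $\R k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(t_i,\theta_i)$, $1\le i\le n$, be two-folds of $\CT_{I_0}$ as in $(h_1)$. Let $\tau_i$ be the sign of $\Omega^2h$ there, and put $x_i=\theta_i-t_i\omega_0$ and $n_i=\tau_i\nu_i$. A short interval $J_i$ around $t_i$ and a small neighborhood of $x_i$ form a window. Its height is smooth, and
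\[
s_i(x_i+v)=n_i\cdot v+O(|v|^2).
\]
For $m\in\Z$, the interval $J_i+m$ gives a window with height $s_i(x+m\omega_0)$.

\emph{The case $n=1$.} Let $X$ be a small interval around $x_1$, and let $\zeta$ be so small that $s_1$ takes values above $\zeta$ and below $-\zeta$ on $X$. Choose smooth $\psi_0,\psi_1:\TT\to\R$ which coincide outside $X$, with $\psi_0'=1$ outside $\{x\in X:s_1<-\zeta\}$ and $\psi_1'=1$ outside $\{x\in X:s_1>\zeta\}$. Then $\Phi=(1-\ell)\psi_0+\ell\psi_1$ is a gate.

\emph{Cells.} Let $n\ge2$, and use the norm $|v|_*=\max_i|n_i\cdot v|$. For small $\varrho>0$, choose vectors $v_i^\pm=O(\varrho)$ with $n_i\cdot v_i^\pm=\pm3\varrho/2$. Suppose that $z\in\TT^n$ has the following property:
\begin{equation}\label{dense}
\text{there are }m_i^\pm\in\Z\text{ with }\ |z+m_i^\pm\omega_0-x_i-v_i^\pm|_*\le\varrho/8\ \text{ for all }i .
\end{equation}
Consider the $2n$ windows $(\tau_i,J_i+m_i^\pm,X_z)$, where $X_z=\{|x-z|_*\le4\varrho\}$. If $\varrho$ is small, their heights satisfy
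\[
\big|s_i^\pm(x)-n_i\cdot(x-z)\mp3\varrho/2\big|\le\varrho/4 .
\]
Take $\zeta=\varrho/4$. Let $\chi_z$ be a smooth function supported in $X_z$ and equal to $1$ on $\{|x-z|_*\le3\varrho\}$, and set
\[
f_z(x,\ell)=\chi_z(x)\prod_{i=1}^n(1-\ell_i^+)\,\ell_i^- .
\]
Let $(x,\ell)$ be compatible, with $x\in X_z$. The product is $0$ or $1$. It is $1$ if $|x-z|_*<\varrho$. If it is $1$, then $s_i^+(x)\ge-\zeta$ and $s_i^-(x)\le\zeta$ for all $i$, so $|x-z|_*\le2\varrho$. Consequently, at every compatible pair, $f_z(\cdot,\ell)$ is constant near $x$, with value $0$ or $1$. The value is $1$ if $x$ lies in $V_z=\{|x-z|_*<\varrho\}$.

\emph{Proof of} (i). Regular two-folds persist, so by compactness $\varrho$ can be chosen uniformly for $I_0\in K$. Hence there is $\varrho'>0$ such that \eqref{dense} holds for all $z$ as soon as $\Z\omega_0$ is $\varrho'$-dense in $\TT^n$.

This density can fail only if $k\cdot\omega_0\in\Z$ for some $k\in\Z^n$ with $0<|k|\le N(\varrho')$. To see this, take a smooth bump function of mean $1$ supported in a ball which misses the closure of $\Z\omega_0$. Its average over that closed subgroup is zero. So its Fourier coefficients at the nonzero $k$ with $k\cdot\omega_0\in\Z$ have absolute sum at least $1$, and these $k$ cannot all be large. This defines $\CR$.

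For $I_0\in K\setminus\CR$, cover $\TT^n$ by $V_{z_1},\dots,V_{z_N}$, and put
\[
g_l=f_{z_l}\prod_{l'<l}(1-f_{z_{l'}}),\qquad \Phi=\sum_lg_l(x,\ell)\,(x-z_l).
\]
Here $x-z_l$ denotes the small lift to $\R^n$. Property (G1) is clear. At a compatible pair, exactly one $g_l(\cdot,\ell)$ equals $1$ near $x$ and the others vanish near $x$. This gives (G2).

\emph{Proof of} (ii). The configuration in $(h_2)$ persists along $\CR_{k,r}$. So we may assume that $I_0$ lies on no other resonance. The closure of $\Z\omega_0$ then contains the subgroup $\{k\cdot x=0\}$ of $\TT^n$.

Lifting the two-folds to the same hyperplane, we see that all $x_i$ lie in $\Pi=\{x:k\cdot(x-x_1)=0\bmod1\}$. As no $n_i$ is parallel to $k$, we can take $v_i^\pm\in k^\perp$. Then \eqref{dense} holds for all $z\in\Pi$.

Cover $\Pi$ by $V_{z_1},\dots,V_{z_N}$ with $z_l\in\Pi$. Choose a smooth $\psi:\TT^n\to\R$ with $\nabla\psi=k$ outside their union; a smoothed sawtooth function of $k\cdot(x-x_1)$ will do. Set
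\[
\Phi=\sum_lg_l\,(x-z_l)+\psi(x)\frac k{|k|^2}\prod_l(1-f_{z_l}).
\]
At a compatible pair, either one $g_l$ is locally $1$, or all $f_{z_l}$ vanish locally and $x$ is outside every $V_{z_l}$. In both cases $\p_x(k\cdot\Phi)=k$.
\end{proof}

\subsubsection{The variational problem}

Let $G$ be a gate at $I_G$ for a subspace $E_G$. By continuity there are $\rho_G,\lambda_G>0$ with the following property. Let $(x(t),p(t))$ be any curve such that $|p-I_G|\le2\rho_G$ and $|\dot x-\omega(I_G)|\le3a\rho_G$ on the smallest interval containing $0$ and all the $J_m$. If $x(0)\in X_m$, then along this curve
\begin{equation}\label{radius}
|\p_\theta h|\ge\lambda_G\text{ on }J_m,\qquad\tau_mh\ge\lambda_G\text{ on }\p J_m,\qquad\Big|\min_{J_m}\tau_mh-s_m(x(0))\Big|<\frac\zeta2 .
\end{equation}

\begin{proposition}\label{main}
Fix a finite family of gates and $0<\lambda\le\min_G\lambda_G$. There are $C,\kappa,\kappa_1>0$ such that the following holds for small $\e>0$. Let $(c_j)_{j\in\Z}$ have period $q\ge3T_\e$, and put $\Delta_j=c_j-c_{j-1}$. Suppose that $|\Delta_j|\le\kappa\e^{5/2}$, and that for each $j$ some gate $G_j$ of the family satisfies
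\[
|c_j-I_{G_j}|<\rho_{G_j},\qquad\Delta_j\in E_{G_j}.
\]
Then there is a $q$-periodic solution with $|I(t)-c_j|\le C\sqrt\e$ for $t\in[j,j+1]$ and all $j$. It never satisfies \eqref{graze}, where $\delta=\kappa_1\sqrt\e$.
\end{proposition}

\begin{proof}
Fix a compact neighborhood $K$ of the closed balls of radius $\rho_G$ around the $I_G$. Take $\kappa_1,\kappa_2$ from Lemma \ref{l2}. Let $C_1\ge1$ bound the derivative of $\dot h$ along \eqref{ham} for actions in $K$. Put
\[
\delta_0=\frac{\delta}{2\sqrt{C_1}},\qquad\beta=\kappa\e^{5/2},
\]
where $\kappa\le1$ will be chosen last. The constants $C$ below do not depend on $\kappa$.

Choose the $G_j$ periodically and let $\Phi_j$ be the map of $G_j$. Let $\varphi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a control $\sigma$ and a window $(\tau_m,J_m,X_m)$ of $G_j$, define
\[
d_{j,m}(\sigma)=\int_{j+J_m}(1-\tau_m\sigma)\,dt,\qquad\ell_{j,m}(\sigma)=\varphi\big(d_{j,m}(\sigma)/\delta_0\big).
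\]
Let $c(t)=c_j$ on $[j,j+1)$. For $x\in H^1(\R/q\Z,\TT^n)$ and measurable $\sigma:\R/q\Z\to[-1,1]$, set
\[
\CA(x,\sigma)=\int_0^q\big(L(t,x,\dot x,\sigma)-c(t)\cdot\dot x\big)dt-\sum_{j=0}^{q-1}\Delta_j\cdot\Phi_j\big(x(j),\ell_j(\sigma)\big).
\]
The integrand is coercive in $\dot x$ and convex in $(\dot x,\sigma)$, so the integral is weakly lower semicontinuous \cite{Io}. The sum is weakly continuous. Hence $\CA$ has a minimizer $(x,\sigma)$. Put $p=\p_vL$ and $\eta(t)=h(t,x(t),p(t))$.

\smallskip
\emph{Step 1: first variation.} Varying $x$, we find that $(x,p,\sigma)$ is a $C\beta$-trajectory, with
\begin{equation}\label{jump}
[p]_j=\Delta_j-\p_x(\Delta_j\cdot\Phi_j)(x(j),\ell_j).
\end{equation}
Varying $\sigma$, we find that $\sigma(t)\in\Sign(\e\eta(t)-\mu(t))$ almost everywhere, where
\begin{equation}\label{mu}
\mu(t)=\sum_{j,m}\Delta_j\cdot\p_{\ell_m}\Phi_j(x(j),\ell_j)\,\frac{\tau_m}{\delta_0}\,\varphi'\Big(\frac{d_{j,m}}{\delta_0}\Big)\mathbf 1_{j+J_m}(t).
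\end{equation}
Each time lies in a bounded number of the intervals $j+J_m$, so $|\mu|\le C\beta/\delta_0$. For small $\kappa$ this is at most $\e\delta^2/2$. Thus
\begin{equation}\label{sign}
\sigma=\operatorname{sign}\eta\quad\text{almost everywhere on }\{|\eta|>\delta^2/2\}.
\end{equation}

\emph{Step 2: the actions stay close to $c$.} Changing $x$ on an interval of length $T_\e$ changes the sum in $\CA$ by at most $C\beta T_\e\le\sqrt\e$. By Lemma \ref{l1}, $|p-c|\le C\sqrt\e$ everywhere. Call $(j,m)$ \emph{active} if $x(j)\in X_m$. For small $\e$, the estimates \eqref{radius}, translated in time by $j$, hold for every active pair.

\smallskip
\emph{Step 3: there are no near tangencies.} Suppose that \eqref{graze} holds at some time, and apply the variation of Lemma \ref{l2}. The term $\int c\cdot\dot x$ changes by $-\sum_j\Delta_j\cdot y(j)=O(\beta T_\e\e)$. The change of the points $x(j)$ affects the sum in $\CA$ by the same order. Only a bounded number of labels change, and they contribute $O(\beta)$. So $\CA$ changes by at most $-\kappa_2\e^{5/2}+C\beta$, which is negative for small $\kappa$. Hence \eqref{graze} never holds. The same is true of the left limits at the integers.

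\smallskip
\emph{Step 4: the labels are binary.} Let $(j,m)$ be active, and write $\tau=\tau_m$ and $J=j+J_m$. We claim that either $\tau\eta>\delta^2/2$ on $J$, or $d_{j,m}\ge4\delta_0$.

The interval $J$ contains at most one integer, where $\eta$ and $\dot h$ jump by $O(\beta)$. Let $\tilde\eta$ be the continuous function obtained by removing the jump of $\eta$. Let $t_0$ minimize $\tau\tilde\eta$ on $J$. If $t_0\in\p J$, the first alternative follows from \eqref{radius}.

Otherwise $|\dot h(t_0)|\le C\beta\le\delta$. By Step 3 and \eqref{radius}, $|\eta(t_0)|>\delta^2$. If $\tau\eta(t_0)>\delta^2$, the first alternative holds. If $\tau\eta(t_0)<-\delta^2$, then for $t\in J$ with $|t-t_0|\le\delta_0$,
\[
\tau\eta(t)\le-\delta^2+C_1\delta_0^2/2+C\beta<-\delta^2/2 .
\]
Since $\tau\eta>0$ on $\p J$, the whole interval $|t-t_0|\le\delta_0$ lies in $J$. By \eqref{sign}, $d_{j,m}\ge4\delta_0$. This proves the claim.

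In the first case $d_{j,m}=0$ by \eqref{sign}, so $\ell_{j,m}=0$. In the second $\ell_{j,m}=1$. In both, $\varphi'(d_{j,m}/\delta_0)=0$. By the last estimate in \eqref{radius}, the first case occurs if $s_m(x(j))>\zeta$, and the second if $s_m(x(j))<-\zeta$. So every pair $(x(j),\ell_j)$ is compatible.

\smallskip
\emph{Step 5: conclusion.} In \eqref{mu}, the active terms vanish by Step 4 and the others by (G1). Thus $\mu=0$ and $\sigma\in\Sign\eta$. By (G2) and \eqref{jump}, $p$ has no jumps. So $(x,p)$ is a solution of \eqref{H}.
\end{proof}

\subsubsection{End of the proof}

{\bf (a)} Take $\CR$ from Lemma \ref{gates}(i). Cover $K'$ by finitely many balls $|I-I_G|<\rho_G$ of gates for $\R^n$. For a large integer $N$, extend $c|_{[-N,N]}$ by reflection to a curve of period $4N$, and apply Proposition \ref{main} to its values at the integers. A subsequence of the resulting solutions converges locally uniformly, as $N\to\infty$, to the required solution.

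\smallskip
{\bf (b)} Let $K\subset U$ be a compact neighborhood of the path, and take $\CR$ as above. In the coordinates $\omega$, the set $\CR$ is a finite union of hyperplanes. Approximate $\gamma$ uniformly by a path which is polygonal in these coordinates, has its vertices off $\CR$, and meets only one hyperplane at each crossing.

Near a crossing of $\CR_{k,r}$, choose by Lemma \ref{gates}(ii) a point $I_*\in\CR_{k,r}$ with a gate $G$ for $\R k$. The line $I_*+sk$ is transversal to $\CR_{k,r}$, because $k\cdot D^2H_0\,k>0$. Modify the path in a small ball so that it crosses along a segment $I_*+sk$, $|s|\le s_0$, with $s_0|k|<\rho_G$. We obtain a Lipschitz path $\tilde\gamma$ with $|\tilde\gamma-\gamma|<\rho/2$.

Removing the middle halves of these segments leaves a set with compact closure in $K\setminus\CR$. Cover it by finitely many balls of gates for $\R^n$. Put
\[
c_j=\tilde\gamma\big(\min\{|j|/T,1\}\big),\qquad|j|\le\lceil T\rceil,
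\]
and extend this sequence with period $2\lceil T\rceil$. If $T\ge C\e^{-5/2}$ with $C$ large, then $|\Delta_j|\le\kappa\e^{5/2}$. When $c_j$ is in the middle half of a segment, $c_{j-1}$ lies on the same segment, so $\Delta_j\in\R k$. Proposition \ref{main} gives the solution.

\smallskip
Finally, assume that $0$ is a regular value of each $h|_{\CT_I}$, $I\in U$. Then $h$, $\Omega h$ and $\p_\theta h$ have no common zero over $U$. For small $\lambda$ and $\e$, the first two inequalities of \eqref{graze} thus imply the third on the compact set of actions which we use. So $|\dot h|\ge\delta$ whenever $h=0$, both for the periodic solutions and for their limits. \qed

\subsection{Proof of Theorem \ref{tc}}

All perturbations of $h$ used below are smooth, small and compactly supported.

\emph{Full measure.} By Thom's transversality theorem, for residual $h$ the sets
\[
Z=\{h=\Omega h=0\},\qquad Z'=Z\cap\{\Omega^2h=0\},\qquad Z''=Z\cap\{\p_\theta h=0\}
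\]
are manifolds of dimensions $2n-1$, $2n-2$ and $n-1$, or empty. By Sard's theorem, almost every $I$ is a regular value of their projections to $\R^n$. For such $I$, the torus $\CT_I$ misses $Z''$. It meets $Z$ in dimension $n-1$, and $Z'$ in dimension $n-2$. So it has either no two-fold or a regular one. This finishes the proof for $n=1$, and we now assume $n\ge2$.

\smallskip
\emph{Tilting a two-fold.} Given a two-fold $(t_i,\theta_i)$ of $\CT_I$ and $a_i\in\R^n$, add to $h$ the function
\begin{equation}\label{tilt}
a_i\cdot\big(\theta-\theta_i-(t-t_i)\,\omega(I)\big),
\end{equation}
multiplied by a cutoff equal to $1$ near the point. The values of $h$, $\Omega h$ and $\Omega^2h$ at the point do not change, and the normal becomes $\nu_i+a_i$.

\smallskip
\emph{Hypothesis $(h_1)$.} Let $B$ be a closed ball with rational center and radius. The set $\mathcal U_B$ of those $h$ for which the condition in $(h_1)$ holds at all points of $B$ is open. We claim that every $h$ with $B\subset D_f$ lies in its closure. It then suffices to discard the boundaries of the countably many sets $\mathcal U_B$, which are nowhere dense.

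Near a regular two-fold, the two-folds of $\CT_I$ form a manifold of dimension $n-1\ge1$ which depends smoothly on $I$. So $B$ is covered by finitely many closed balls, near each of which there are $2n$ disjoint smooth families $(t_i(I),\theta_i(I))$ of regular two-folds. This persists under small perturbations, and we can treat these balls one after another.

Apply \eqref{tilt} along the $2n$ families, with constant vectors $a_i$. The $n\times2n$ matrices of rank less than $n$ form a finite union of manifolds of codimension at least $n+1$, while $I$ varies in dimension $n$. Hence, for almost all $(a_i)$, the matrix with columns $\nu_i(I)+a_i$ has rank $n$ for every $I$ in the ball. This proves the claim.

\smallskip
\emph{Hypothesis $(h_2)$.} Fix a resonance $\CR_{k,r}$ and an open rational ball $B$. The set of those $h$ for which some $I\in B\cap\CR_{k,r}$ has the configuration of $(h_2)$ is open. As before, it is enough to show that its closure contains every $h$ for which there is some $I\in B\cap\CR_{k,r}\cap D_f$.

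Tilt a regular two-fold of $\CT_I$ so that its normal is not parallel to $k$, and let $S$ be the slice through it. If $n\ge3$, the nearby two-folds in $S$ form a manifold of dimension $n-2\ge1$, so $S$ contains $n$ distinct regular two-folds.

If $n=2$, add to $h$ near $\CT_I$ a small constant which makes $0$ a regular value of $h|_S$. The two-fold persists in $S$, and it lies on a closed curve of $S\cap\Sigma$. Along this curve it is a simple zero of $\Omega h$. So $\Omega h$ has another zero $(t_2,\theta_2)$ on the curve, with nonzero normal. Adding a small multiple of $(t-t_2)^2$ near that point makes it a regular two-fold.

In both cases, a last application of \eqref{tilt} makes the $n$ normals independent and not parallel to $k$. \qed

\subsection{Proof of Theorem \ref{td}}

We follow the proof of Proposition \ref{main}, with a gate which does not require the solutions to be almost straight. Absorb $\e$ into $P$ and $h$, so that $L=|v|^2/2-P-\sigma h$.

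Let $W\subset\R^{1+n}$ be a bounded component of $\{\tau h<0\}$, where $\tau=\pm1$. Since $0$ is a regular value, there is a smooth compactly supported $\chi:\R^{1+n}\to[0,1]$, equal to $1$ on an open set $W'\supset\overline W$, with $\tau h>0$ on $\supp\chi\setminus\overline W$. In particular, $\tau h$ has a positive lower bound on $\supp\chi\setminus W'$.

For a large even $q$, let
\[
R_j=(R_0^{12}+\kappa|j|)^{1/12},\qquad|j|\le q/2,
\]
extended with period $q$. Put $c_j=R_je$ and $\Delta_j=c_j-c_{j-1}$, so that $|\Delta_j|\le\kappa R_j^{-11}$. Let $\delta_j=\kappa_1R_j^{-4}$. We shall choose a large $C_2$, then a small $\kappa_1$, then a small $\kappa$, and finally a large $R_0$, all independent of $q$. All estimates concern time intervals of bounded length, on which the ratios of the $R_j$ are as close to $1$ as we wish. We write $R$ and $\delta$ for the local values of $R_j$ and $\delta_j$.

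For a pair $(x,\sigma)$ of period $q$, lift $x$ to $\R^n$, and define for $m\in\Z^n$
\[
d_{j,m}=\int_\R\chi(t-j,x(t)-m)(1-\tau\sigma)\,dt,\qquad\ell_{j,m}=\varphi(C_2d_{j,m}/\delta_j).
\]
For each $j$ only finitely many labels are nonzero. Order $\Z^n$ lexicographically and set
\[
\Phi_j=\sum_m\xi_j(x(j)-m)\,\ell_{j,m}\prod_{m'<m}(1-\ell_{j,m'}).
\]
Here $\xi_j:\R^n\to\R^n$ is smooth, with $|\xi_j|\le CR_j$ and $|D\xi_j|\le C$, and it is the identity on the ball of radius $C_3R_j$. The constant $C_3$ is large in terms of $\supp\chi$. The quantity $\Phi_j$ does not depend on the lift. As a function of $x(j)$ and of the labels, it satisfies
\[
|\Phi_j|\le CR,\qquad|\p_{\ell_m}\Phi_j|\le CR,\qquad|\p_{x(j)}\Phi_j|\le C .
\]
Let $(x,\sigma)$ minimize $\CA=\int_0^q(L-c\cdot\dot x)\,dt-\sum_j\Delta_j\cdot\Phi_j$, and put $\eta(t)=h(t,x(t))$. Each term of the sum is $O(\kappa R^{-10})$. A variation on a time interval of bounded length affects a bounded number of these terms.

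\smallskip
\emph{First variation.} Varying $\sigma$ gives $\sigma\in\Sign(\eta-\mu)$. Here $\mu$ is a sum of terms containing $\varphi'$, as in \eqref{mu}, and $|\mu|\le CC_2\kappa R^{-10}/\delta$. For small $\kappa$, we get $\sigma=\operatorname{sign}\eta$ wherever $|\eta|>R^2\delta^2/2$.

In particular $\sigma=\tau$ wherever $\nabla\chi(t-j,x(t)-m)\ne0$, so the integrals $d_{j,m}$ do not contribute to the first variation in $x$. Hence $\ddot x=-\p_\theta(P+\sigma h)$ between integers, and the jumps of $\dot x$ are given by \eqref{jump}. They are $O(\kappa R^{-11})$. Comparison with straight lines on unit intervals, as in Lemma \ref{l1}, gives $|\dot x-c|\le C$. Consequently $|\ddot\eta|\le CR^2$ between integers.

\smallskip
\emph{There are no near tangencies.} Suppose that $|\eta|\le R^2\delta^2$ and $|\dot\eta|\le R^2\delta$ at some time $t_0$. Since $0$ is a regular value of $h$ and $\dot\eta=\p_th+\dot x\cdot\p_\theta h$, we have $|\p_\theta h|\ge1/(CR)$ at $t_0$. On $[t_0,t_0+\delta]$ we have $|\eta|\le CR^2\delta^2$, and $\p_\theta h$ varies by $O(R^{-3})$.

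Use the variation in the proof of Lemma \ref{l2}, with $1$ in place of $T_\e$, with $y_1=0$, and with $b=\kappa_3\delta/R$. Inequality \eqref{taylor} holds with $\e=1$ and $\p_Ih=0$. So, for $\kappa_1$ small compared with $\kappa_3$, the functional $\CA$ changes by at most
\[
-\delta\Big(\frac b{CR}-CR^2\delta^2\Big)+Cb^2+C\kappa R^{-10}
=\Big(-\frac{\kappa_3}C+C\kappa_1+C\kappa_3^2\Big)\kappa_1^2R^{-10}+C\kappa R^{-10}.
\]
This is negative if $\kappa_3$, $\kappa_1$ and $\kappa$ are chosen small in this order. So no such $t_0$ exists.

\smallskip
\emph{The labels are binary.} Consider the times at which $(t-j,x(t)-m)\in\supp\chi$. If $\tau\eta>R^2\delta^2/2$ at all of them, then $d_{j,m}=0$.

Otherwise the minimum of $\tau\eta$ over these times is attained when the point is in $W'$. It is a local minimum, so $|\dot\eta|\le CR^{-11}\le R^2\delta$ there. By the previous step $\tau\eta<-R^2\delta^2$ at that time. Then $\tau\eta<-R^2\delta^2/2$ for a time at least $\delta/C$, during which the point stays in $W$. With $C_2$ large, this gives $C_2d_{j,m}/\delta_j\ge3$. Thus every label is $0$ or $1$, and $\varphi'$ vanishes at all its arguments.

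\smallskip
\emph{For each $j$ some label equals $1$.} Fix a closed ball in $W$ with center $(t_*,\theta_*)$. The lines of direction $e$ are dense in $\TT^n$. So there is $A>0$ such that every segment of direction $e$ and length $A$ passes within half the radius of this ball from $\theta_*$. During the time $A/R$ which follows $j+t_*$, the curve $x$ stays within $CA/R$ of such a segment. For large $R_0$, the point $(t-j,x(t)-m)$ therefore enters the ball for some $m$, and then $\ell_{j,m}=1$.

\smallskip
Every $m$ with $\ell_{j,m}=1$ satisfies $|x(j)-m|<C_3R_j$. Hence $\p_{x(j)}\Phi_j$ is the identity, and the jumps of $\dot x$ vanish. Also $\mu=0$. So $x$ is a solution, with $|\dot x-c|\le C$ and with $|\dot\eta|\ge R^2\delta$ whenever $\eta=0$. Letting $q\to\infty$ along a subsequence proves the theorem. \qed

\section{Conclusions and further directions}\label{conc}

For a generic switching function, the behavior of \eqref{H} near almost every unperturbed torus is determined by whether that torus contains a two-fold. If it does not, the discontinuity can be removed from the period map by a change of variables, and KAM theory applies. If it does, action minimizers must keep away from the tangency. This destroys all the invariant Lagrangian tori, and it lets the actions move in every direction.

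Several questions remain open. We do not claim that the exponents $5/2$ and $1/12$ are optimal. The only lower bound for the drift time which follows directly from the equations is of order $\e^{-1}$.

The sign of $\e$ is used in an essential way in Theorems \ref{ta}(b), \ref{tb} and \ref{td}. For $\e<0$, that is, for a perturbation $\min\{P^+,P^-\}$, Theorem \ref{ta}(c) excludes KAM tori. We do not know whether rougher tori can survive and prevent the drift.

Finally, we have considered a single switching manifold. When there are several, a torus may be transversal to each of them and still meet their intersections. The period map then has singularities milder than those produced by two-folds, and it would be interesting to know in which dimensions they are compatible with KAM theory.

\end{document}
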